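\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
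\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\NS}{\mathcal N}
\newcommand{\QS}{\mathcal Q}
\newcommand{\Grp}{\mathcal G}

\title[Polar algebras over arbitrary rings]{Polar algebras over arbitrary rings and the homology of $\Omega^n\Sigma^nX$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bauer proved that over a perfect field of characteristic $p$, the free commutative $p$-adic or formal group on a graded algebra depends only on the $p$-fold products of elements of equal degree. We show that the free affine and formal groups over a commutative ring $k$ have this property if and only if $k$ is a $\Z_{(p)}$-algebra. The groups need not be commutative, flat, or $p$-adic. Replacing $p$ by a set of primes gives a theorem over every ring, and over a field we prove that no weaker system of operations suffices. As applications, we obtain a functorial form of the theorems of Leray and Borel over any ring, and we show that for $1\le n\le\infty$ the $E_n$-algebra of chains on $\Omega^n\Sigma^nX$, with its diagonal, is up to homotopy a functor of the polar structure of $H_*(X)$ when this homology is projective.
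\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In \cite{bauer:ungraded,bauer:graded}, Bauer showed that commutative group schemes use little of the multiplication of the algebras on which they are evaluated. Over a perfect field of characteristic $p$, the free commutative $p$-adic affine group on $\Spec A$ and its formal counterpart are functors of the $p$-polar algebra of $A$, which remembers only the products of $p$ elements of the same degree. His proof rests on Dieudonn\'e theory, so it needs both a perfect ground field and commutative groups.

Here we remove both hypotheses and find the exact range in which the statement holds.

As in \cite{bauer:graded}, gradings are nonnegative; the periodic gradings of \cite{bauer:periodic} are not considered. We fix an ungraded commutative ring $k$ and a nonempty set $\Pi$ of primes. We call $k$ \emph{$\Pi$-local} if every prime outside $\Pi$ is invertible in $k$. Let $\Alg_k$ be the category of unital graded-commutative $k$-algebras, and $\alg_k$ the full subcategory of those of finite length over $k$.

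\begin{defn}
A \emph{$\Pi$-polar $k$-algebra} is a graded $k$-module $P$ with linear maps
\[
\mu_\ell\colon P_d^{\otimes \ell}\to P_{\ell d}\qquad(\ell\in\Pi,\ d\ge0)
\]
for which there is a graded linear injection into some $A\in\Alg_k$ carrying each $\mu_\ell$ to $\ell$-fold multiplication. A \emph{polar map} is a graded linear map commuting with all $\mu_\ell$.
\end{defn}

For $\Pi=\{p\}$ this is Bauer's definition. We write $\Pol_\Pi(k)$ for the resulting category and $\Pol^f_\Pi(k)$ for its objects of finite length. The forgetful functor $\pol\colon\Alg_k\to\Pol_\Pi(k)$ has a left adjoint, denoted by $\hull$.

An \emph{affine group} is a representable group-valued functor on $\Alg_k$, and a \emph{formal group} is an ind-representable group-valued functor on $\alg_k$. Neither is assumed commutative or flat. Let $\Grp$ be one of four categories: affine groups, commutative affine groups, formal groups, or commutative formal groups. The \emph{free group} $\Fr(A)\in\Grp$ is characterized by $\Hom_\Grp(\Fr(A),G)\cong G(A)$.

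\begin{thm}\label{thm:main}
Let $k$ be any commutative ring and $\Grp$ any of the four categories above. The functor $\Fr$ exists. It admits a factorization, up to natural isomorphism,
\[
\begin{tikzcd}
\Alg_k^{\op}\ar[r,"\Fr"]\ar[dr,swap,"\pol"]&\Grp\\
&\Pol_\Pi(k)^{\op}\ar[u,swap,"\widetilde{\Fr}"]
\end{tikzcd}
\qquad\text{resp.}\qquad
\begin{tikzcd}
\alg_k^{\op}\ar[r,"\Fr"]\ar[dr,swap,"\pol"]&\Grp\\
&\Pol^f_\Pi(k)^{\op}\ar[u,swap,"\widetilde{\Fr}"]
\end{tikzcd}
\]
in the affine resp.\ formal case if and only if $k$ is $\Pi$-local.
\end{thm}

The main theorem of \cite{bauer:graded} is the case where $\Pi=\{p\}$, $k$ is a perfect field of characteristic $p$, and the groups are commutative; in the affine case one composes $\Fr$ with $p$-completion. If $\Pi$ is the set of all primes, the theorem applies to every ring.

\begin{corollary}\label{cor:points}
If $k$ is $\Pi$-local and $G$ is an affine or formal group, then the set-valued functor $A\mapsto G(A)$ factors through $\pol$, naturally in $G$. If $G$ is commutative, this is a factorization of functors to abelian groups.
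\end{corollary}
\begin{proof}
Use the functor $P\mapsto\Hom_\Grp(\widetilde{\Fr}(P),G)$. If $G$ is commutative, its addition is a morphism $G\times G\to G$, which makes this set an abelian group.
\end{proof}

In degree $0$ the factorization turns out to be formal (Lemma~\ref{lemma:retraction}). The next theorem has content in that degree as well. Call an ungraded Hopf algebra \emph{nil} if each of its elements is killed by all sufficiently high convolution powers of $\id-\eta\epsilon$. Examples are $k$ itself, all unipotent (conilpotent) Hopf algebras, and, if $p$ is nilpotent in $k$, those of all inverse limits of groups of $p$-power exponent.

\begin{thm}\label{thm:hull}
Let $k$ be $\Pi$-local. Every graded-commutative Hopf algebra $H$ over $k$ with $H_0$ nil has a polar subalgebra $V(H)$, natural in $H$, such that $\hull(V(H))\to H$ is an isomorphism of algebras.
\end{thm}

This is a functorial version of the theorems of Leray and Borel \cite{milnor-moore}, without assumptions of flatness, finite type or cocommutativity. For unipotent bicommutative Hopf algebras over a perfect field it appears in \cite[\S6]{bauer:graded}.

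One may ask whether still less structure would do. Let $T$ be any set of homogeneous polynomials over $k$ in graded-commutative variables of positive degree. A \emph{$T$-map} between connected algebras ($A_0=k$) is a graded linear map that preserves $1$ and commutes with the evaluation of every $t\in T$.

\begin{thm}\label{thm:minimal}
Let $k$ be a field of characteristic $p$.
\begin{enumerate}
\item The free affine group functor on connected algebras extends to $T$-maps if and only if every $T$-map commutes with $\mu_p$ in all degrees.
\item The free commutative affine group functor on connected algebras extends to $T$-maps if and only if every $T$-map commutes with $\mu_p$ in all degrees $d$ for which $pd$ is even.
\end{enumerate}
\end{thm}

Our last result is topological. Chains and homology have coefficients in $k$. A \emph{polar map} of connected cocommutative coalgebras is a graded linear map that is the identity in degree $0$ and commutes with the components $C_{\ell d}\to C_d^{\otimes\ell}$, $\ell\in\Pi$, of the iterated coproduct. For projective coalgebras of finite type, it is equivalent to require that the dual map of algebras be polar.

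\begin{thm}\label{thm:loops}
Let $k$ be $\Pi$-local and $1\le n\le\infty$. Let $X$ and $Y$ be pointed connected CW-complexes with projective homology. Every polar map $\varphi\colon H_*(X)\to H_*(Y)$ induces a homotopy class of maps of $E_n$-algebras
\[
\varphi_n\colon C_*(\Omega^n\Sigma^nX)\to C_*(\Omega^n\Sigma^nY)
\]
that commutes with the diagonals up to homotopy. The class $\varphi_n$ is functorial in $\varphi$, and it is the usual one if $\varphi$ comes from a pointed map $X\to Y$.
\end{thm}

Bauer proved the corresponding statement about Hopf algebras for $k=\F_p$ and $2\le n<\infty$ \cite[\S7]{bauer:graded}. For $n=1$, Kuhn \cite{kuhn} showed in finite type that the Frobenius on $H^*(X;\F_p)$ determines the Hopf algebra $H^*(\Omega\Sigma X;\F_p)$ up to isomorphism, but an example in \cite[\S7]{bauer:graded} shows that his construction is not functorial.

All of the positive results come from a change of coordinates. We construct free generators $\omega_n$ of the Hopf algebra of noncommutative symmetric functions whose coproducts involve only polar monomials (Thm.~\ref{thm:witt}). Evaluating them in convolution algebras gives an integral substitute for the logarithm, which turns the equations of an arbitrary group into polar equations.

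The method has several predecessors. In characteristic $0$, the convolution logarithm underlies the work of Patras \cite{patras} and the isomorphism between shuffle and quasi-shuffle algebras \cite{newman-radford,hoffman}. Noncommutative $p$-typical Witt vectors go back to Ditters \cite{ditters} and Goerss--Lannes--Morel \cite{glm}. For a single prime, Thm.~\ref{thm:witt} is close to their work, to the modular idempotents of the descent algebra \cite{erdmann-schocker}, and to the block decomposition of tensor algebras \cite{li-lei-wu}. Our construction makes one choice that works at all primes at once. Its main input is Hazewinkel's theorem on quasisymmetric functions \cite{hazewinkel}. Finally, Thm.~\ref{thm:minimal} strengthens the observation in \cite[\S3]{bauer:ungraded} that $\mu_p$ can be recovered from Witt vectors of length two together with the Teichm\"uller map.

\subsection{Outline of the paper}
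Section~\ref{sec:polar} collects elementary facts about polar algebras. The generators $\omega_n$ are constructed in Section~\ref{sec:witt}. Section~\ref{sec:log} introduces the logarithm and proves Thm.~\ref{thm:main}. Thms.~\ref{thm:hull} and~\ref{thm:minimal} are proved in Section~\ref{sec:applications}, and Thm.~\ref{thm:loops} in Section~\ref{sec:loops}.

\section{\texorpdfstring{Graded $\Pi$-polar algebras}{Graded polar algebras}}\label{sec:polar}

As in \cite[\S2]{bauer:graded}, $\hull(P)$ is the quotient of the free graded-commutative algebra $\Sym(P)$ by the relations $x_1\cdots x_\ell=\mu_\ell(x_1,\dots,x_\ell)$. The unit $P\to\hull(P)$ is injective because some embedding of $P$ into an algebra factors through it.

\begin{defn}
The \emph{polar partitions} form the smallest class of integer partitions that contains all partitions with one part and, for each $\ell\in\Pi$, the union of any $\ell$ polar partitions of the same integer. A sequence of positive integers is \emph{polar} if its underlying partition is.
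\end{defn}

\begin{lemma}\label{lemma:partitions}\leavevmode
\begin{enumerate}
\item Replacing a part $i$ of a polar partition by a polar partition of $i$ gives a polar partition.
\item If $p\in\Pi$, every partition of $jp^a$ into parts of the form $jp^b$ is polar.
\item If $(i_1,\dots,i_r)$ is polar with sum $n$, the multiplication of $\hull(P)$ restricts to a map $P_{i_1}\otimes\dots\otimes P_{i_r}\to P_n$, natural in the polar algebra $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (3) follow by induction on the construction of the partition. The map in (3) is a composite of symmetries and operations $\mu_\ell$.

For (2), suppose that there is more than one part, so that all parts divide $jp^{a-1}$. List them in decreasing order. Each partial sum is then a multiple of the next part, so the partial sums meet every multiple of $jp^{a-1}$ up to $jp^a$. This cuts the partition into $p$ partitions of $jp^{a-1}$, which are polar by induction.
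\end{proof}

\begin{lemma}\label{lemma:finite}
If $P$ has finite length, then $P_{>0}$ embeds into $\pol(A)$ for some $A\in\alg_k$.
\end{lemma}
\begin{proof}
Divide $\hull(P_{>0})$ by the annihilator $\mathfrak a\subseteq k$ of $P$ and by all elements above the top degree of $P$. The quotient contains $P_{>0}$. It is a finite module over $k/\mathfrak a$, which has finite length because it embeds into a finite power of $P$.
\end{proof}

Bauer notes in \cite[\S2]{bauer:ungraded} that an ungraded unital algebra is determined by its polarization up to isomorphism. In fact it can be recovered functorially.

\begin{lemma}\label{lemma:retraction}
There is a functor $r$ from $\Pol_\Pi(k)$ to ungraded commutative, not necessarily unital, $k$-algebras that preserves finite length and satisfies $r(\pol A)\cong A_0$, naturally in $A\in\Alg_k$.
\end{lemma}
\begin{proof}
Fix $p\in\Pi$ and consider the hull of $P_0$ as a $\{p\}$-polar algebra. It has a $\Z/(p-1)$-grading with $P_0$ in weight $1$. Let $r(P)$ be the weight $0$ part of its augmentation ideal. The relations shorten any product of at least $p$ elements, so $r(P)$ is a quotient of $P_0^{\otimes(p-1)}$.

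Now let $P=\pol(A)$, and write $[a]$ for the image of $a\in A_0$ in the hull. Then
\[
[a_1]\cdots[a_{p-1}]=[a_1]\cdots[a_{p-1}][1]^{p-1}=[a_1\cdots a_{p-1}][1]^{p-2}.
\]
Hence every element of $r(P)$ has the form $[a][1]^{p-2}$. The counit $r(P)\to A_0$ sends this element to $a$, so it is an isomorphism.
\end{proof}

\section{Noncommutative Witt vectors}\label{sec:witt}

Let $\NS=\Z\langle S_1,S_2,\dots\rangle$ be the Hopf algebra of noncommutative symmetric functions \cite{gkllrt}, with $|S_n|=n$, $S_0=1$ and $\Delta S_n=\sum_{i+j=n}S_i\otimes S_j$. No Koszul signs are used in this section. An element of degree $n$ is \emph{decomposable} if it is a polynomial in $S_1,\dots,S_{n-1}$. We write $\bar\Delta$ for the reduced coproduct and $x^I=x_{i_1}\cdots x_{i_r}$ for a sequence $I=(i_1,\dots,i_r)$. Subscripts $\Q$, $(p)$ and $R$ denote extension of scalars to $\Q$, $\Z_{(p)}$ and
\[
R=\Z[1/\ell\mid \ell\text{ prime},\ \ell\notin\Pi].
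\]

\begin{thm}\label{thm:witt}
There are elements $\omega_n\in\NS_R$ of degree $n$, congruent to $S_n$ modulo decomposables, such that
\begin{equation}\label{eq:coproduct}
\Delta\omega_n=\sum_{I,J}c_{I,J}\,\omega^I\otimes\omega^J\qquad(c_{I,J}\in R),
\end{equation}
where the sum runs over the pairs of possibly empty sequences whose concatenation is polar with sum $n$.
\end{thm}

Such elements generate $\NS_R$ freely.

\begin{example}
If $2,3\in\Pi$, then $\omega_1=S_1$, $\omega_2=S_2$ and $\omega_3=S_3-S_1S_2$ have the required property. The coproduct of $S_3$ contains the non-polar term $S_1\otimes S_2$, whereas $\bar\Delta\omega_3=-\omega_1^2\otimes\omega_1-\omega_1\otimes\omega_1^2$.
\end{example}

Let $\Lambda$ be the Hopf algebra of symmetric functions, with complete symmetric functions $h_n$ and power sums $\psi_n$. Let $\ab\colon\NS\to\Lambda$ be the map $S_n\mapsto h_n$. The graded dual of $\NS$ is the ring $\QS$ of quasisymmetric functions, and $\ab$ is dual to the inclusion $\Lambda\subset\QS$. We use the following result.

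\begin{thm}[Hazewinkel {\cite[Thm.~2.1]{hazewinkel}}]\label{thm:hazewinkel}
The ring $\QS$ is a polynomial ring over $\Z$ on a set of homogeneous generators that includes the elementary symmetric functions.
\end{thm}

\begin{lemma}\label{lemma:lifting}
Let $b\in\NS_\Q$ have degree $n>0$, and suppose that $\bar\Delta b$ and $\ab(b)$ are $p$-integral. Then $b=z+y$, where $z\in\NS_{(p)}$ and $y$ is primitive and decomposable, both of degree $n$.
\end{lemma}
\begin{proof}
View $b$ as a linear form on $\QS_n$. By hypothesis it takes values in $\Z_{(p)}$ on
\[
D=\Lambda_n+\sum_{0<i<n}\QS_i\QS_{n-i}.
\]
By Thm.~\ref{thm:hazewinkel}, $D$ is a direct summand of $\QS_n$. So some $z\in\NS_{(p)}$ of degree $n$ agrees with $b$ on $D$. Then $y=b-z$ is primitive and $\ab(y)=0$. The coefficient of $S_n$ in $y$ equals that of $h_n$ in $\ab(y)$, so $y$ is decomposable.
\end{proof}

For a prime $p$, consider the free commutative monoid on symbols $e_j$, $p\nmid j$, and put
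\[
w_p(jp^a)=p^ae_j.
\]
We grade $\Lambda_\Q=\Q[\psi_1,\psi_2,\dots]$ by this monoid, giving $\psi_n$ the \emph{$p$-weight} $w_p(n)$. The component of weight $w$ of an element $x$ is written $x_w$.

\begin{lemma}\label{lemma:artinhasse}
Every $p$-weight component of $h_n$ lies in $\Lambda_{(p)}$.
\end{lemma}
\begin{proof}
Let $\mathrm{AH}(x)=\exp\sum_{a\ge0}x^{p^a}/p^a\in\Z_{(p)}[[x]]$ be the Artin--Hasse exponential. Keep track of $e_j$ by a variable $s_j$, and write $\psi_n=\sum_ix_i^n$. The generating series of the components is
\[
\exp\sum_{p\nmid j}\sum_{a\ge0}\frac{\psi_{jp^a}}{jp^a}s_j^{p^a}=\prod_{p\nmid j}\prod_i\mathrm{AH}(x_i^js_j)^{1/j},
\]
which has $p$-integral coefficients.
\end{proof}

Suppose that $\pi_n\in\NS_\Q$ are primitive elements of degree $n$, congruent to $S_n$ modulo decomposables. They generate $\NS_\Q$ freely. Giving $\pi_n$ the weight $w_p(n)$ defines a grading of $\NS_\Q$ as a Hopf algebra, again called the $p$-weight. The map $\ab$ preserves it, since $\ab(\pi_n)$ is primitive and therefore equal to $\psi_n/n$. The key step is to make all these gradings integral at once.

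\begin{prop}\label{prop:simultaneous}
The $\pi_n$ can be chosen so that, for every prime $p$, the subring $\NS_{(p)}\subset\NS_\Q$ is closed under taking $p$-weight components.
\end{prop}
\begin{proof}
Let $B=\Z\langle S_1,\dots,S_{n-1}\rangle$. Assume that $\pi_1,\dots,\pi_{n-1}$ have been chosen so that $B_{(p)}$ is closed under taking $p$-weight components for every $p$. Let $\pi_n'$ be the degree $n$ part of $\log\sum_iS_i$. It is primitive, and $b=S_n-\pi_n'$ lies in $B_\Q$. Let $M$ be the lattice of primitives of degree $n$ in $B$.

Fix $p$ and a weight $w\ne w_p(n)$. Since $\bar\Delta b=\bar\Delta S_n\in B\otimes B$, the element $\bar\Delta(b_w)=(\bar\Delta b)_w$ is $p$-integral. Since $\ab(b)=h_n-\psi_n/n$, the element $\ab(b_w)=(h_n)_w$ is $p$-integral by Lemma~\ref{lemma:artinhasse}. Lemma~\ref{lemma:lifting} gives $b_w\in B_{(p)}+M_\Q$. Both $B_{(p)}$ and $M_\Q$ are closed under taking components, so the two summands may be chosen of weight $w$. Adding the primitive summands over all $w\ne w_p(n)$, we find $y^{(p)}\in M_\Q$ such that
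\[
(b-y^{(p)})_w\in B_{(p)}\qquad\text{for all }w\ne w_p(n).
\]

For all but finitely many $p$ we have $b\in B_{(p)}$, and for these we take $y^{(p)}=0$. Because $M_\Q/M\cong\bigoplus_pM_\Q/M_{(p)}$, there is $y\in M_\Q$ with $y-y^{(p)}\in M_{(p)}$ for all $p$. Set $\pi_n=\pi_n'+y$.

Then $S_n=\pi_n+(b-y)$. For every $p$ and every $w\ne w_p(n)$, we get
\[
(S_n)_w=(b-y^{(p)})_w-(y-y^{(p)})_w\in B_{(p)}.
\]
The remaining component of $S_n$ is the difference between $S_n$ and the sum of these, so it lies in $\Z_{(p)}\langle S_1,\dots,S_n\rangle$. This ring thus contains the components of its generators, which completes the induction.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:witt}]
Choose the $\pi_n$ as in Prop.~\ref{prop:simultaneous}. Let $U_n$ be the rational span of the monomials $\pi^I$ with $I$ polar, of sum $n$ and of length at least two. The set
\[
\{a\in R\mid(a\pi_n+U_n)\cap\NS_R\ne\emptyset\}
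\]
is an ideal of $R$. For $p\in\Pi$, the component of $S_n$ of $p$-weight $w_p(n)$ is $p$-integral, and it lies in $\pi_n+U_n$ by Lemma~\ref{lemma:partitions}(2). Clearing denominators, we see that the ideal contains an integer prime to $p$. The maximal ideals of $R$ are the $pR$ with $p\in\Pi$, so the ideal contains $1$. Choose $\omega_n\in(\pi_n+U_n)\cap\NS_R$.

By induction and Lemma~\ref{lemma:partitions}(1), $\pi_n$ is in turn a rational combination of monomials $\omega^I$ with $I$ polar. As the $\pi_i$ are primitive, $\Delta\omega_n$ is a combination of terms $\pi^I\otimes\pi^J$ with polar concatenation $IJ$. Substituting and applying Lemma~\ref{lemma:partitions}(1) once more gives \eqref{eq:coproduct} with rational coefficients. They lie in $R$ because the $\omega^I\otimes\omega^J$ form a basis of $\NS_R\otimes\NS_R$.
\end{proof}

\section{The polar logarithm and free groups}\label{sec:log}

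We fix the $\omega_n$ from now on, and assume that $k$ is $\Pi$-local until stated otherwise. For a graded coalgebra $C$ and a graded associative algebra $A$, let
\[
E(C,A)=\prod_{n\ge0}\Hom_k(C_n,A_n)
\]
be the convolution algebra. It is a complete graded $R$-algebra with unit $1=\eta\epsilon$. An element $g=1+g_1+g_2+\cdots$ of $1+E_{>0}$ determines an algebra map $\rho_g\colon\NS_R\to E(C,A)$ with $\rho_g(S_n)=g_n$. Define
\[
\Log(g)=\sum_{n\ge1}\rho_g(\omega_n).
\]
For $f,f'\in E_{>0}$, let $f\boxplus f'\in E_{>0}$ have the components
\[
(f\boxplus f')_n=\sum_{I,J}c_{I,J}\,f^I(f')^J,
\]
with indices and coefficients as in \eqref{eq:coproduct}.

\begin{lemma}\label{lemma:log}
The map $\Log\colon1+E_{>0}\to E_{>0}$ is a bijection, natural for coalgebra maps in $C$ and algebra maps in $A$. If every component of $g$ commutes with every component of $g'$, then
\[
\Log(gg')=\Log(g)\boxplus\Log(g').
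\]
\end{lemma}
\begin{proof}
Both the $S_n$ and the $\omega_n$ generate $\NS_R$ freely, which gives the bijection. Naturality is clear. For the formula, $\rho_{gg'}$ and $(\rho_g\cdot\rho_{g'})\circ\Delta$ are algebra maps that agree on the $S_n$. Evaluate them on $\omega_n$.
\end{proof}

By Lemma~\ref{lemma:partitions}(3), the operation $\boxplus$ is defined on graded linear maps $C_{>0}\to P_{>0}$ for any polar algebra $P$, and it commutes with composition by polar maps.

Let $G$ be an affine or formal group with Hopf algebra $H$. In the formal case, $H$ is a Hopf algebra in pro-objects of finite length $k$-modules, and all maps and tensor products are taken in that category. Lemma~\ref{lemma:log} holds there with the same proof. Put $G_+(A)=\ker(G(A)\to G(A_0))$. Since $A_0$ is a retract of $A$, multiplication gives a bijection
\begin{equation}\label{eq:splitting}
G_+(A)\times G(A_0)\cong G(A),
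\end{equation}
natural in $G$ and $A$. The elements of $G_+(A)$ are the algebra maps that lie in $1+E_{>0}(H,A)$.

Let $m\colon H\otimes H\to H$ be the multiplication, and let $q_1=\id\otimes\epsilon$ and $q_2=\epsilon\otimes\id$. These three are coalgebra maps. For a polar algebra $P$, define
\[
\widetilde G_+(P)=\{f\colon H_{>0}\to P_{>0}\text{ graded linear}\mid f\circ m=(f\circ q_1)\boxplus(f\circ q_2)\}.
\]
This set is functorial in $G$ and $P$.

\begin{prop}\label{prop:positive}
The logarithm is a bijection $G_+(A)\cong\widetilde G_+(\pol A)$, natural in $G$ and $A$.
\end{prop}
\begin{proof}
Every $g\in1+E_{>0}(H,A)$ preserves the unit. It is multiplicative if and only if
\[
g\circ m=(g\circ q_1)(g\circ q_2)\quad\text{in }E(H\otimes H,A).
\]
Because $A$ is graded-commutative, the products of $g_i\circ q_1$ and $g_j\circ q_2$ in either order equal $g_i\otimes g_j$ followed by the multiplication of $A$. By Lemma~\ref{lemma:log}, the displayed equation is therefore equivalent to $\Log(g)\in\widetilde G_+(\pol A)$.
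\end{proof}

To pass to free groups we need a representability criterion, valid for every ring $k$. Limits in $\Grp$ are computed objectwise, and so are filtered colimits in the formal case.

\begin{lemma}\label{lemma:representable}
A functor from $\Grp$ to sets is representable if it preserves limits and, in the formal case, filtered colimits.
\end{lemma}
\begin{proof}
In the affine case, $\Grp^{\op}$ is the category of (abelian) cogroup objects in the locally presentable category $\Alg_k$. It is accessible, being a category of models of a sketch \cite[Ch.~2]{adamek-rosicky}, and its colimits are created in $\Alg_k$. Hence it is locally presentable, and the special adjoint functor theorem applies.

In the formal case, a functor on $\alg_k$ is ind-representable if and only if it preserves finite limits. So $\Grp$ is locally finitely presentable, and a functor on it that preserves limits and filtered colimits has a left adjoint \cite[Thm.~1.66]{adamek-rosicky}.
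\end{proof}

\begin{lemma}\label{lemma:limits}
Let $P$ be a polar algebra, of finite length in the formal case. Then $G\mapsto\widetilde G_+(P)$ satisfies the hypotheses of Lemma~\ref{lemma:representable}.
\end{lemma}
\begin{proof}
Embed $P_{>0}$ into an algebra $A$, using Lemma~\ref{lemma:finite} in the formal case. By Prop.~\ref{prop:positive},
\[
\widetilde G_+(P)\cong\{g\in G_+(A)\mid\Log(g)\text{ has values in }P_{>0}\}.
\]
Let $G=\lim G^{(i)}$, so that $H$ is the colimit of the algebras $H^{(i)}$. Suppose that each image $g^{(i)}\in G^{(i)}_+(A)$ of $g\in G_+(A)$ satisfies the condition on the right. We must show that $g$ does.

The restriction of $g$ to a finite tensor product $H^{(i_1)}\otimes\dots\otimes H^{(i_r)}$ is the convolution product of the pullbacks of the $g^{(i_s)}$ along the projections to the factors. These pullbacks commute componentwise. By Lemma~\ref{lemma:log}, the restriction of $\Log(g)$ is an iterated $\boxplus$-sum of maps with values in $P_{>0}$, so it has values in $P_{>0}$. In the affine case, the images of these tensor products span $H$. In the formal case, they span every finite length quotient algebra of $H$, and $\Log(g)$ factors through such a quotient. This proves that limits are preserved.

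In the formal case, both $G_+(A)$ and $\Hom(H,A/P_{>0})$ preserve filtered colimits in $G$. The set $\widetilde G_+(P)$ is the preimage of $0$ under a natural map from the first to the second, so it preserves them too.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
For any $k$, the functor $G\mapsto G(A)$ is representable by Lemma~\ref{lemma:representable}. So $\Fr$ exists.

Suppose that $k$ is $\Pi$-local. For a nonunital algebra $N$, put
\[
G(N)=\ker\bigl(G(k'\oplus N)\to G(k')\bigr).
\]
Here $k'=k$ in the affine case. In the formal case, $N$ has finite length and $k'$ is any finite length quotient of $k$ that acts on $N$; the choice is irrelevant because $G$ preserves pullbacks. If $N$ is unital, then $k'\oplus N\cong k'\times N$ and we recover the usual group of points. With $r$ as in Lemma~\ref{lemma:retraction}, define
\[
\widetilde G(P)=\widetilde G_+(P)\times G(r(P)).
\]
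By Lemmas~\ref{lemma:representable} and~\ref{lemma:limits}, the functor $G\mapsto\widetilde G(P)$ is represented by an object $\widetilde{\Fr}(P)$, functorial in $P$. By \eqref{eq:splitting}, Prop.~\ref{prop:positive} and Lemma~\ref{lemma:retraction}, we have $\widetilde G(\pol A)\cong G(A)$ naturally in $G$ and $A$. The Yoneda lemma gives $\widetilde{\Fr}\circ\pol\cong\Fr$.

Conversely, suppose that some prime $\ell\notin\Pi$ is not invertible in $k$. Then $k$ has a residue field $\kappa$ of characteristic $\ell$. Consider the algebras of finite length
\[
A=\kappa[x]/(x^{\ell+1}),\qquad A'=\kappa[x,y]/(x^\ell,xy,y^2),\qquad |x|=2,\ |y|=2\ell.
\]
No prime in $\Pi$ divides $\ell$, so no operation $\mu_q$, $q\in\Pi$, takes values in degree $2\ell$. Sending $x^i$ to $x^i$ for $i<\ell$ and $x^\ell$ to $y$ therefore defines an isomorphism $\pol(A)\cong\pol(A')$.

The Hopf algebra $k[t]/(\ell t,t^\ell)$, with $t$ primitive of degree $2$, represents a commutative affine group $G$. Its restriction to $\alg_k$ preserves finite limits and is thus a formal group. We have $G(A)=0$ and $G(A')\cong\kappa$. Hence $\Fr(A)\not\cong\Fr(A')$ in each of the four categories.
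\end{proof}

\begin{remark}
For noncommutative $G$, the group structure on $G(A)$ is not a polar invariant. Let $A=k[x,y]/(x^2,y^2)$ with $|x|=2$ and $|y|=4$, and let $A'$ be the same module with all products of positive degree elements equal to zero. Then $\pol(A)=\pol(A')$. If $k\neq0$, the Heisenberg group with coordinates in degrees $2$, $4$, $6$ is nonabelian on $A$ and abelian on $A'$.
\end{remark}

\section{Properties and applications}\label{sec:applications}

\subsection{Hopf algebras are hulls}

To prove Thm.~\ref{thm:hull}, we first need a logarithm in degree $0$. Let
\[
\Gamma=\Bigl\{1+\sum_{\ell\in\Pi}a_\ell(\ell-1)\Bigm| a_\ell\ge0,\text{ almost all zero}\Bigr\}.
\]
For $m\in\Gamma$, the product of $m$ elements of degree $0$ is defined in every polar algebra. The set $\Gamma$ contains all powers of primes in $\Pi$, and it has bounded gaps. Power series with terms only in degrees belonging to $\Gamma$ are closed under substitution and compositional inversion. The following lemma is a variant of Lazard's classical argument \cite{lazard}.

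\begin{lemma}\label{lemma:lazard}
There are a series $\omega(x)=x+\cdots\in R[[x]]$ and a formal group law $F$ over $R$, with terms only in degrees belonging to $\Gamma$, such that
\[
\omega(x+y+xy)=F(\omega(x),\omega(y)).
\]
\end{lemma}
\begin{proof}
Starting from the multiplicative law, we change coordinates until the logarithm $\sum l_mx^m$ has $l_m=0$ for all $m\notin\Gamma$. Let $n\notin\Gamma$ be the first index where this fails. The degree $n$ part of the group law is then $l_n(x^n+y^n-(x+y)^n)$.

The greatest common divisor of the $\binom ni$, $0<i<n$, is $1$ unless $n$ is a power of a prime $\ell$, in which case it is $\ell$. In the latter case $\ell\notin\Pi$. The divisor is thus a unit of $R$, and $l_n\in R$. Passing to the coordinate $x+l_nx^n$ removes $l_n$ and leaves the lower coefficients unchanged. These coordinate changes converge to the required $\omega$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:hull}]
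Let $G$ be the group represented by $H$, and let $A\in\Alg_k$. Call $x\in\Hom(H_0,A_0)$ \emph{small} if each element of $H_0$ is killed by all high convolution powers of $x$. Every coproduct is a finite sum. Consequently, power series can be evaluated on commuting small elements, and the result is small if there is no constant term. For the same reason, it suffices to test smallness on exponents in $\Gamma$.

Since $H_0$ is nil, $g-1$ is small for every $g\in G(A_0)$. Put $\Log(g)=\omega(g-1)$. The proof of Prop.~\ref{prop:positive}, with Lemma~\ref{lemma:lazard} in place of Lemma~\ref{lemma:log}, identifies $G(A_0)$ with the set of small $f$ satisfying
\[
f(1)=0,\qquad f\circ m=F(f\circ q_1,f\circ q_2).
\]
These conditions, including smallness, involve only polar products.

Write $g\in G(A)$ as $g_+g_0$ according to \eqref{eq:splitting}, and set $\Log(g)=\Log(g_0)+\Log(g_+)$. We obtain an injection $\Log\colon G(A)\to E(H,A)$, natural in $A$ and $H$, with the following property:
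\begin{quote}
If $\Log(g)$ has values in a polar subalgebra $P\subseteq A$ and $\varphi\colon P\to\pol(A')$ is polar, then $\varphi\circ\Log(g)=\Log(g')$ for some $g'\in G(A')$.
\end{quote}

Let $f=\Log(\id_H)\colon H\to H$, and let $V=V(H)$ be the polar subalgebra generated by the image of $f$. It is natural in $H$. Let $\iota\colon V\to\hull(V)$ be the unit and $c\colon\hull(V)\to H$ the canonical map. By the property above, $\iota\circ f=\Log(s)$ for an algebra map $s\colon H\to\hull(V)$.

Now $\Log(c\circ s)=c\circ\iota\circ f=f$, so $c\circ s=\id$. Moreover, $s\circ f=\Log(s)=\iota\circ f$. The polar maps $s|_V$ and $\iota$ thus agree on generators of $V$, and hence on all of $V$. Since $\iota(V)$ generates $\hull(V)$, it follows that $s\circ c=\id$.
\end{proof}

\begin{remark}
The assertion about groups of exponent $p^r$ in the introduction holds because $J=\id-\eta\epsilon$ then satisfies $(1+J)^{p^r}=1$. Thus $J^{p^r}\in pk[J]$, and $J$ is nilpotent if $p$ is.

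Some hypothesis on $H_0$ is necessary. Let $k=\F_p$ and $\Pi=\{p\}$ with $p\ge5$. Scalar multiplication gives a faithful action of $\F_p^\times$ on the hull of any nonzero polar algebra, fixing the augmentation. Only two automorphisms of $k[x^{\pm1}]$ fix a given augmentation, so this algebra is not a hull.
\end{remark}

\subsection{Minimality of the polar structure}

Let $k$ be a field of characteristic $p$, and let $T$ be as in Thm.~\ref{thm:minimal}. Every connected algebra $A$ has a universal $T$-map $u\colon A\to LA$. Explicitly, $LA$ is the quotient of $\Sym(A_{>0})$ by the relations
\[
u(t(y_1,\dots,y_r))=t(u(y_1),\dots,u(y_r))\qquad(t\in T,\ y_i\in A).
\]
The construction $L$ is functorial, and there is an algebra map $c\colon LA\to A$ with $c\circ u=\id$. In the lowest positive degree of $A$, the maps $c$ and $u$ are inverse bijections.

Fix $d>0$ and consider the algebra
\[
Z=\Sym(a_1,\dots,a_p)/(a_1^2,\dots,a_p^2,\ a_1\cdots a_p),\qquad|a_i|=d.
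\]
It has a basis of ordered products $a_S=\prod_{i\in S}a_i$, indexed by the proper subsets $S$ of $\{1,\dots,p\}$. The symmetric group $\Sigma_p$ acts on $Z$ and on $LZ$.

\begin{lemma}\label{lemma:functional}
Suppose that some $T$-map fails to commute with $\mu_p$ in degree $d$. Then there is a linear form $\lambda$ on $(LZ)_{pd}$ such that
\begin{enumerate}
\item $\lambda\circ\sigma=\sgn(\sigma)^d\lambda$ for $\sigma\in\Sigma_p$;
\item $\lambda(u(a_1)\cdots u(a_p))=1$;
\item $\lambda(u(a_{S_1})\cdots u(a_{S_m}))=0$ unless the $S_i$ partition $\{1,\dots,p\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\{S_1,\dots,S_m\}$ be a set partition of $\{1,\dots,p\}$. Let $\varepsilon$ be the Koszul sign with $\varepsilon\,b_{S_1}\cdots b_{S_m}=b_1\cdots b_p$ for variables $b_i$ of degree $d$. Call the partition \emph{split} if
\[
\varepsilon\,f(b_{S_1})\cdots f(b_{S_m})=f(b_1)\cdots f(b_p)
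\]
for all $T$-maps $f$ and all elements $b_i$ of degree $d$ in the source of $f$. This notion is $\Sigma_p$-invariant. The partition into singletons is split, and by hypothesis the partition with one block is not.

Define $\lambda$ on $\Sym(Z_{>0})_{pd}$ by sending $u(a_{S_1})\cdots u(a_{S_m})$ to $\varepsilon$ if the $S_i$ form a split partition, and to $0$ otherwise. Properties (1)--(3) hold. To see that $\lambda$ descends to $LZ$, it suffices to show that it kills
\begin{equation}\label{eq:relation}
\bigl(u(t_0(y))-t_0(u(y))\bigr)\,u(a_{S_1})\cdots u(a_{S_m})
\end{equation}
whenever this has degree $pd$, where $t_0=\prod y_i^{m_i}$ is a monomial occurring in some $t\in T$ and the $y_i$ are evaluated in $Z$. We may assume that all variables of $t_0$ have degree divisible by $d$, since otherwise \eqref{eq:relation} is zero.

If some $m_i\ge p$, then for degree reasons $t_0=y^p$ with $|y|=d$. In this case $y^p=0$ in $Z$, and $u(y)^p$ is a combination of the $u(a_i)^p$, which $\lambda$ kills.

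Suppose that all $m_i<p$. Substitute $y_i=y_{i1}+\dots+y_{im_i}$ in $t$, and form the alternating sum over all ways of setting some of the $y_{ij}$ to zero. Only monomials divisible by $\prod y_{ij}$ survive. Since $t$ is homogeneous and the variables have positive degree, the result is $\prod m_i!\cdot\prod y_{ij}$ times the coefficient of $t_0$. Thus every $T$-map preserves products of elements with the degrees of the $y_{ij}$.

Expanding in the basis of $Z$, we can write \eqref{eq:relation} as a combination of elements
\[
\bigl(u(a_{S'_1}\cdots a_{S'_r})-u(a_{S'_1})\cdots u(a_{S'_r})\bigr)\,u(a_{S_1})\cdots u(a_{S_m}),
\]
in which all $T$-maps preserve products of elements of degrees $|S'_1|d,\dots,|S'_r|d$. If the sets $S_i$ and $S'_j$ together do not partition $\{1,\dots,p\}$, then $\lambda$ kills both terms. If they do, this partition is split if and only if the one obtained by merging the $S'_j$ is split. So $\lambda$ has the same value on both terms. This includes the case where merging leaves only one block, when both values are zero.
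\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:minimal}]
Sufficiency in (1), and in (2) for $p=2$, follows from Thm.~\ref{thm:main}. Let $p$ be odd and $G$ commutative. For connected $A$ we have $G(A)\cong G(k)\times G_+(A)$, and $G_+$ is represented by the connected bicommutative Hopf algebra $H\otimes_{H_0}k$. By \cite[Prop.~A.4]{bousfield}, this is naturally the tensor product of an evenly graded Hopf algebra and an exterior algebra on odd primitives. The points of the first factor depend only on the polar structure of the even part of $A$, by Prop.~\ref{prop:positive}. Those of the second depend only on the vector space $A$. Sufficiency in (2) now follows from the Yoneda lemma.

For necessity, suppose that $\Fr$ extends. Then each $T$-map $f\colon A\to A'$ induces maps $f_*\colon G(A)\to G(A')$ that are natural in $G\in\Grp$, functorial in $f$, and the usual ones if $f$ is an algebra map. Assume that some $T$-map fails to commute with $\mu_p$ in degree $d$, and take $\lambda$ from Lemma~\ref{lemma:functional}.

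(1) Let $G$ be represented by the shuffle Hopf algebra $H$ on the vector space $Z_d$. Define $\rho\colon H\to Z$ by
\[
\rho[v_1|\cdots|v_m]=\begin{cases}v_1\cdots v_m/m!&m<p,\\0&m\ge p.\end{cases}
\]
This is a $\Sigma_p$-equivariant algebra map. Put $\theta=u_*(\rho)\in G(LZ)$. For $\sigma\in\Sigma_p$, naturality in $G$ and functoriality give
\[
\theta\circ\sigma=u_*(\rho\circ\sigma)=u_*(\sigma\circ\rho)=L\sigma\circ\theta.
\]
Also $c\circ\theta=\rho$, so $\theta[a_i]=u(a_i)$. The shuffle product $[a_1]\cdots[a_p]$ equals $\sum_\sigma\sgn(\sigma)^d\sigma[a_1|\cdots|a_p]$. Hence
\[
1=\lambda\theta([a_1]\cdots[a_p])=p!\,\lambda\theta[a_1|\cdots|a_p]=0,
\]
a contradiction.

(2) Here we may assume that $pd$ is even. Let $W(A)=A_d\times A_{pd}$ be the group of Witt vectors of length two, with
\[
(a,b)+(a',b')=\bigl(a+a',\ b+b'+(a^p+a'^p-(a+a')^p)/p\bigr).
\]
Each $f_*$ is additive on $W$, by naturality for the addition and the projections $W\times W\to W$. Consider first $(x,0)\in W(k[x])$ with $|x|=d$, and then map $x$ to $a\in Z_d$. This shows that
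\[
u_*(a,0)=(u(a),\delta(a)),
\]
where $\delta(a)$ is a fixed linear combination of products $u(a^{i_1})\cdots u(a^{i_m})$ with all $i_s>0$ and $i_1+\dots+i_m=p$.

Let $a=a_1+\dots+a_p$. Since $Z_{pd}=0$, we have $(a,0)=\sum_i(a_i,0)$ in $W(Z)$. Applying $u_*$ yields
\[
\delta(a)=\sum_i\delta(a_i)+\frac{\sum_iu(a_i)^p-\bigl(\sum_iu(a_i)\bigr)^p}{p},
\]
where the fraction stands for the evident integral polynomial. By properties (2) and (3) of $\lambda$, its value on the right side is $-(p-1)!\ne0$. Now expand any of the products in $\delta(a)$. The terms with a repeated index are killed by (3), and the other $p!$ terms have a common value by (1). Thus $\lambda(\delta(a))=0$, again a contradiction.
\end{proof}

\section{The homology of free iterated loop spaces}\label{sec:loops}

Let $k$ be $\Pi$-local. For a connected cocommutative coalgebra $C$, let $J(C)$ be the tensor algebra on $C_{>0}$, with the coproduct induced from $C$. For every connected cocommutative Hopf algebra $K$, Hopf algebra maps $J(C)\to K$ correspond to coalgebra maps $C\to K$. We begin with the dual of Prop.~\ref{prop:positive}.

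\begin{prop}\label{prop:james}
The functor $J$ extends to polar maps of connected cocommutative coalgebras.
\end{prop}
\begin{proof}
Let $j_1,j_2\colon K\to K\otimes K$ be the two inclusions. An element $g\in1+E_{>0}(C,K)$ is a coalgebra map if and only if $\Delta\circ g=(j_1\circ g)(j_2\circ g)$ in $E(C,K\otimes K)$. The two factors commute componentwise because $C$ is cocommutative. By Lemma~\ref{lemma:log}, the logarithm identifies the coalgebra maps $C\to K$ with the solutions $f\in E_{>0}(C,K)$ of
\[
\Delta\circ f=(j_1\circ f)\boxplus(j_2\circ f).
\]
This equation uses only those components $C_n\to C_{i_1}\otimes\dots\otimes C_{i_r}$ of the iterated coproduct for which $(i_1,\dots,i_r)$ is polar. They are composites of symmetries and of the maps $C_{\ell d}\to C_d^{\otimes\ell}$, $\ell\in\Pi$.

Precomposition with a polar map $\varphi\colon C'\to C$ therefore takes solutions to solutions, naturally in $K$. By the Yoneda lemma it defines a Hopf algebra map $J(\varphi)\colon J(C')\to J(C)$, functorial in $\varphi$. If $\varphi$ is a coalgebra map, this is the usual map, by the naturality of $\Log$.
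\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:loops}]
Write $F_nX=C_*(\Omega^n\Sigma^nX)$, an $E_n$-algebra in the derived $\infty$-category of $k$. Since $X$ is connected, $\Omega^n\Sigma^nX$ is the free $E_n$-space on the pointed space $X$ \cite[Thm.~6.1]{may}. The chain functor is symmetric monoidal and preserves colimits, so it preserves free algebras \cite[\S3.1]{lurie}. Thus $F_nX$ is the free $E_n$-algebra on the reduced chains of $X$. These are equivalent to $\tilde H_*(X)$ because the homology is projective. For any $E_n$-algebra $B$, restriction consequently gives a bijection
\begin{equation}\label{eq:free}
[F_nX,B]_{E_n}\cong\Hom_k(\tilde H_*(X),H_*(B)).
\end{equation}

Let $i\colon F_1X\to F_nX$ be the natural $E_1$-map. It commutes with the diagonals. By \eqref{eq:free}, two $E_n$-maps out of $F_nX$ are homotopic if their composites with $i$ agree in homology. By the Bott--Samelson theorem, $H_*(F_1X)\cong J(H_*X)$ as Hopf algebras.

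Given a polar map $\varphi$, let $\varphi_n$ correspond under \eqref{eq:free} to
\[
\tilde H_*(X)\subset J(H_*X)\xrightarrow{J(\varphi)}J(H_*Y)\xrightarrow{i_*}H_*(F_nY).
\]
Then $\varphi_1$ induces $J(\varphi)$ in homology. Moreover $\varphi_n\circ i\simeq i\circ\varphi_1$, by \eqref{eq:free} for $n=1$. Functoriality in $\varphi$ and compatibility with maps of spaces now follow from Prop.~\ref{prop:james}.

It remains to treat the diagonals, which are $E_n$-maps. The module $J(H_*Y)$ is projective, so $H_*(F_1Y\otimes F_1Y)\cong J(H_*Y)^{\otimes2}$. As $J(\varphi)$ is comultiplicative, \eqref{eq:free} gives $\Delta\varphi_1\simeq(\varphi_1\otimes\varphi_1)\Delta$. Hence
\[
\Delta\varphi_ni\simeq(i\otimes i)\Delta\varphi_1\simeq(i\otimes i)(\varphi_1\otimes\varphi_1)\Delta\simeq(\varphi_n\otimes\varphi_n)\Delta i.
\]
We conclude that $\Delta\varphi_n\simeq(\varphi_n\otimes\varphi_n)\Delta$ as maps of $E_n$-algebras.
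\end{proof}

\begin{corollary}
Let $k$ be a field of characteristic $p$ and $1\le n\le\infty$. For connected spaces $X$ of finite type, the Hopf algebra $H_*(\Omega^n\Sigma^nX)$, together with its Dyer--Lashof and Browder operations, depends functorially only on the $p$-polar algebra $\tilde H^*(X)$.\qed
\end{corollary}

\end{document}
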